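\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[left=2.3cm, right=2.3cm, top=2.5cm, bottom=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Condition}{Condition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\pto}{\overset{\mathbb{P}}{\longrightarrow}}
\newcommand{\dto}{\overset{d}{\longrightarrow}}
\newcommand{\x}{\mathrm{x}}
\newcommand{\y}{\mathrm{y}}

\begin{document}
\title{A short proof of the Poisson limit for the largest percolation clusters of random split trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berzunza and Holmgren proved that, in supercritical bond percolation on a random split tree with $n$ balls, the sizes of the largest non-root clusters divided by $n/\ln n$ converge to the atoms of a Poisson process. We give a short proof whose only input beyond elementary probability is the key renewal theorem. The argument also covers lattice split vectors and regular trees. When clusters are measured by their number of vertices, it removes a hypothesis whose necessity had been left open.
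\end{abstract}

\section{Introduction}

This note concerns Bernoulli bond percolation on the random split trees of Devroye \cite{Dev}, a class that contains binary search trees, $m$-ary search trees, quad trees and tries. A split tree stores $n$ balls in its vertices and has height of order $\ln n$. Each edge is retained with probability $p_n$, independently of the others, where
\begin{equation}\label{regime}
q_n := 1-p_n = c/\ln n + o(1/\ln n)
\end{equation}
for a fixed $c>0$.

Bertoin \cite{Be1} characterized the regimes in which the root cluster of a large tree is giant. Berzunza, Cai and Holmgren \cite{BCH} showed that for split trees this happens in the regime (\ref{regime}). The next largest clusters are smaller by a factor of order $\ln n$ and have a Poisson limit. This was proved by Bertoin \cite{Be3} for random recursive trees, by Bertoin and Uribe Bravo \cite{BU} for scale-free trees, and by Berzunza and Holmgren \cite{BH} for split trees.

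The proof in \cite{BH}, which is the only one we know for general split trees, has three parts. The longest is a law of large numbers for the number of sub-trees holding at least $n/(t\ln n)$ balls. It is obtained by moment computations involving three truncations of the depth and a height estimate from \cite{Hol}. The second part, on the size and uniqueness of the giant cluster, is imported from \cite{BCH}. The third, adapted from \cite{Be3}, locates the largest clusters among those closest to the root.

Our purpose is to give a simpler proof that uses none of these results. We give each vertex a weight, the product of the split variables along its ancestral line, and list the vertices by decreasing weight. The list depends neither on $n$ nor on the percolation. The removed edges therefore occur at the success times of a Bernoulli sequence, and this produces the Poisson process. Moreover, the weight of a vertex bounds the size of every cluster that starts later in the list, up to a negligible error.

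We now define the model and then state the results.

\subsection{Random split trees}

Fix integers $b\ge2$, $s\ge 1$ and $s_0,s_1\geq 0$ with $s_0\le s$ and $bs_1\le s+1-s_0$. Fix also a random probability vector $\mathcal V=(V_1,\dots,V_b)$. As usual, after a random permutation we may take its components to be identically distributed. We assume throughout that $0<V_1<1$ almost surely, and we put
\[
\mu:=b\,\E[-V_1\ln V_1]\in(0,\infty), \qquad \theta:=e^{-c/\mu}.
\]

Let $\T$ be the infinite $b$-ary tree with root $\circ$. A vertex $v$ has depth $|v|$ and children $v1,\dots,vb$, and $\T_v$ is the sub-tree formed by $v$ and its descendants. The vertices carry independent copies $\mathcal V_v=(V_{v,1},\dots,V_{v,b})$ of $\mathcal V$. The number $n_v$ of balls in $\T_v$ is defined recursively from $n_\circ=n$. If $n_v\le s$, then $v$ keeps all these balls. If $n_v>s$, then $v$ keeps $s_0$ of them and
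\[
(n_{v1},\dots,n_{vb})=(s_1,\dots,s_1)+\mathrm{Mult}(n_v-s_0-bs_1;\mathcal V_v),
\]
with a fresh multinomial draw at each vertex. The split tree is $T_n^{\rm sp}:=\{v:n_v\ge1\}$, and $N^{(n)}$ is its number of vertices. This is the standard recursive description of the tree obtained by inserting the balls one by one; see \cite{Dev} and \cite[Section 1.1]{BCH}.

We perform the percolation on all of $\T$, independently of the split vectors and the balls. The construction has the following \emph{branching property}. Condition on $n_v$, on the split vectors and draws at the vertices outside $\T_v$, and on the states of the edges not contained in $\T_v$. Then $\T_v$ carries a percolated split tree with $n_v$ balls.

\begin{Condition}\label{cond}
The variable $-\ln V_1$ is non-lattice: $\P(-\ln V_1\in a\mathbb Z)<1$ for every $a>0$.
\end{Condition}

\subsection{Main results}

Let $C_0$ be the number of balls in the root cluster of $T_n^{\rm sp}$. Let $C_1\ge C_2\ge\cdots$ be the numbers of balls in the other clusters, completed by zeros. The main result is \cite[Theorem 1]{BH}.

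\begin{theorem}\label{T1}
Assume Condition \ref{cond} and (\ref{regime}). Then $C_0/n\pto e^{-c/\mu}$ and, for each $i\in\mathbb N$,
\[
\frac{\ln n}{n}\,(C_1,\dots,C_i)\dto(\x_1,\dots,\x_i)\qquad\text{as } n\to\infty,
\]
where $\x_1>\x_2>\cdots$ are the points of a Poisson process on $(0,\infty)$ of intensity $c\mu^{-1}e^{-c/\mu}x^{-2}\,{\rm d}x$.
\end{theorem}

Define $\hat C_0,\hat C_1,\dots$ in the same way, but counting vertices. Holmgren \cite[Theorem 1.1]{Hol} proved that under Condition \ref{cond} there is a constant $\alpha>0$ such that
\begin{equation}\label{holm}
\E[N^{(n)}]=\alpha n+o(n)\qquad\text{and}\qquad \mathrm{Var}(N^{(n)})=o(n^2);
\end{equation}
see \cite{HIJ} for recent extensions. We use (\ref{holm}) only for the next theorem.

\begin{theorem}\label{T2}
Assume Condition \ref{cond} and (\ref{regime}). Then $\hat C_0/n\pto\alpha e^{-c/\mu}$ and, for each $i\in\mathbb N$,
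\[
\frac{\ln n}{n}\,(\hat C_1,\dots,\hat C_i)\dto\alpha\,(\x_1,\dots,\x_i)\qquad\text{as } n\to\infty,
\]
with $\x_1,\x_2,\dots$ as in Theorem \ref{T1}.
\end{theorem}

In \cite[Theorem 2]{BH} this is proved under the additional hypothesis $\E[N^{(n)}]=\alpha n+O(n/\ln^{1+\varepsilon}n)$ for some $\varepsilon>0$. Whether that hypothesis can be dropped is posed there as an open problem.

Two further results come at little cost. Write $\{y\}=y-\lfloor y\rfloor$. For $\varrho\in[0,1)$, $a>0$ and an integer $d\ge2$, define measures on $(0,\infty)$ by
\[
\Xi_\varrho([x,\infty)):=\frac{a\,e^{a\lfloor\varrho-a^{-1}\ln x\rfloor-a\varrho}}{1-e^{-a}},\qquad
\Lambda_\varrho([x,\infty)):=\frac{d^{\lfloor\varrho-\log_dx\rfloor+1-\varrho}}{d-1}.
\]

\begin{theorem}\label{T3}
Assume (\ref{regime}), and that $-\ln V_1$ is lattice with maximal span $a$. Then $C_0/n\pto e^{-c/\mu}$. If $n\to\infty$ with $\{a^{-1}\ln\ln n\}\to\varrho$, then, for each $i\in\mathbb N$,
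\[
\frac{\ln n}{n}\,(C_1,\dots,C_i)\dto e^{-c/\mu}\,(\y_1,\dots,\y_i),
\]
where $\y_1\ge\y_2\ge\cdots$ are the points of a Poisson process of intensity $c\mu^{-1}\Xi_\varrho$.
\end{theorem}

\begin{theorem}\label{T4}
Remove each edge of the complete $d$-ary tree of height $h$ independently with probability $q_h$, where $hq_h\to c$. Let $G_0$ be the number of vertices in the root cluster, and let $G_1\ge G_2\ge\cdots$ be those of the other clusters. Then $d^{-h}G_0\pto de^{-c}/(d-1)$. If $h\to\infty$ with $\{\log_dh\}\to\varrho$, then, for each $i\in\mathbb N$,
\[
hd^{-h}(G_1,\dots,G_i)\dto\frac{de^{-c}}{d-1}\,(\y_1,\dots,\y_i),
\]
where $\y_1\ge\y_2\ge\cdots$ are the points of a Poisson process of intensity $c\Lambda_\varrho$.
\end{theorem}

These correspond to Theorems 3 and 4 in the arXiv version of \cite{BH}, with one correction. There the constants $e^{-c/\mu}$ and $de^{-c}/(d-1)$ multiply the intensities instead of the points. The two operations agree for $x^{-2}{\rm d}x$, but in general not for a measure carried by a geometric progression. The limiting intensity in Theorem \ref{T3} agrees with the L\'evy measure found in the lattice case in \cite{BCH}.

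Several ideas below come from earlier work. The view of a large cluster as a fixed fraction of a detached sub-tree is that of \cite[Section 3]{Be1} and \cite{BH}. The approximation of sub-tree sizes by products of split variables goes back to \cite{Dev,Hol}. The sampling of two balls in Proposition \ref{root} is Bertoin's argument \cite{Be1}. Proposition \ref{lln} is a known case of Nerman's law of large numbers for branching processes \cite{Ner}. We prove it in full, using the renewal computation of \cite{JN,Hol} and a martingale form of the variance decomposition in \cite{JN}. The simplification comes from the ordering by weight, from the single uniform comparison in Lemma \ref{compare}, and from the maximum principle in Proposition \ref{root}.

Section \ref{S2} proves Theorem \ref{T1}, apart from Proposition \ref{lln}, and Section \ref{S3} proves Theorem \ref{T2}. Proposition \ref{lln} is proved in Section \ref{S4}. Sections \ref{S5} and \ref{S6} treat Theorems \ref{T3} and \ref{T4}.

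\section{Proof of Theorem \ref{T1}}\label{S2}

We first find the sizes of the sub-trees below the removed edges, and then pass from sub-trees to clusters. Define the \emph{weights} by $L_\circ:=1$ and $L_{vi}:=L_vV_{v,i}$.

We need two elementary estimates. In a split tree with $m$ balls, let $m_1,\dots,m_b$ be the numbers of balls in the sub-trees of the children of the root, and let $\mathcal V$ be the split vector of the root. The mean and variance of the binomial law give
\begin{equation}\label{onestep}
\|m_i-mV_i\|_2\le\sqrt m+s+1 ,
\end{equation}
which also holds trivially when $m\le s$. Hence $\E\sum_i(m_i/m)^2\to b\,\E[V_1^2]<1$ as $m\to\infty$. For each $m>s$ this expectation is less than $1$, because with positive probability no child receives all $m$ balls. Thus $\gamma:=\sup_{m>s}\E\sum_i(m_i/m)^2$ satisfies $b\,\E[V_1^2]\le\gamma<1$, and by induction on $k$,
\begin{equation}\label{squares}
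\E\sum_{|v|=k}L_v^2\le\gamma^k,\qquad \E\sum_{|v|=k}n_v^2\le\gamma^kn^2 .
\end{equation}
In particular, $T_n^{\rm sp}$ reaches depth $k$ with probability at most $\gamma^kn^2$, so it is almost surely finite.

\subsection{Sizes of the detached sub-trees}

For $x>0$, let $M(x):=\#\{v\in\T:L_v\ge1/x\}$. By (\ref{squares}) and Markov's inequality, $\E[M(x)]<\infty$.

\begin{proposition}\label{lln}
Under Condition \ref{cond}, $M(x)/x\pto1/\mu$ as $x\to\infty$.
\end{proposition}

The proof is given in Section \ref{S4}.

Call a vertex $v\ne\circ$ \emph{cut} if the edge to its parent is removed. List the vertices of $\T\setminus\{\circ\}$ by decreasing weight, breaking ties lexicographically. This is possible since the weights are positive and $M$ is finite. Let $w_1,w_2,\dots$ be the cut vertices in order of appearance, let $J_1<J_2<\cdots$ be their positions in the list, and put $Y_j:=L_{w_j}$.

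\begin{corollary}\label{poisson}
Assume Condition \ref{cond} and (\ref{regime}). For each $i$, we have $(Y_1,\dots,Y_i)\ln n\dto(\y_1,\dots,\y_i)$, where $\y_1>\y_2>\cdots$ are the points of a Poisson process on $(0,\infty)$ of intensity $\nu({\rm d}x)=c\mu^{-1}x^{-2}{\rm d}x$.
\end{corollary}

\begin{proof}
The list is independent of the percolation, so the $J_j$ are the success times of independent trials with success probability $q_n$. Hence $q_n(J_1,\dots,J_i)\dto(\Gamma_1,\dots,\Gamma_i)$, the first arrival times of a Poisson process of rate one. For $0<y\le1$, we have $Y_j\ge y$ if and only if $J_j<M(1/y)$. By Proposition \ref{lln},
\begin{equation}\label{tail}
q_nM(x^{-1}\ln n)\pto\nu([x,\infty)),\qquad x>0.
\end{equation}
Therefore, for $x_1,\dots,x_i>0$,
\[
\P(Y_j\ln n\ge x_j\text{ for all }j\le i)\longrightarrow\P\big(\Gamma_j\le\nu([x_j,\infty))\text{ for all }j\le i\big)=\P(\y_j\ge x_j\text{ for all }j\le i).\qedhere
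\]
\end{proof}

The weights approximate the proportions of balls at all vertices simultaneously.

\begin{lemma}\label{compare}
Let $\Delta_n:=\sup_{v\in\T}|n_v/n-L_v|$. Then $\Delta_n\ln n\pto0$.
\end{lemma}

\begin{proof}
We have $|n_{vi}-nL_{vi}|\le|n_{vi}-n_vV_{v,i}|+|n_v-nL_v|$. By (\ref{onestep}) and induction, $\|n_v-nL_v\|_2\le(s+2)|v|\sqrt n$. Use this bound for $|v|\le k$, and use (\ref{squares}) for $|v|>k$. This gives
\[
\E[\Delta_n^2]\le\sum_{v\in\T}\E\big[(n_v/n-L_v)^2\big]\le\frac{2b^k(s+2)^2k^2}{n}+\frac{2\gamma^k}{1-\gamma}.
\]
For $k=\lfloor\frac12\log_bn\rfloor$, the right-hand side is $O(n^{-\eta})$ for some $\eta>0$.
\end{proof}

\subsection{Sizes of the largest clusters}

Let $R_{m,q}$ be the number of balls in the root cluster of a split tree with $m$ balls whose edges are removed with probability $q$.

\begin{proposition}\label{root}
If $m\to\infty$ and $q\ln m\to c$, then $R_{m,q}/m\pto\theta$.
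\end{proposition}

\begin{proof}
Put $p=1-q$ and $\lambda=q/\mu$; we may assume $\lambda\le1/2$. We compare $g_q(m):=\E[R_{m,q}]$ with $f(m):=m^{1-\lambda}$. Both lie in $[0,m]$, and we claim that
\begin{equation}\label{mean}
A_q:=\sup_{m\ge1}\frac{|g_q(m)-f(m)|}{m}\longrightarrow0\qquad\text{as }q\to0.
\end{equation}
For $m>s$, the branching property gives $g_q(m)=s_0+p\sum_i\E[g_q(m_i)]$. The function $f$ nearly solves the same equation. Indeed, $x^{1-\lambda}=x-\lambda x\ln x+O(\lambda^2)$ uniformly in $x\in[0,1]$, since $\sqrt x\ln^2x$ is bounded there. Apply this to $x=m_i/m$ and use $\sum_im_i=m-s_0$. We obtain, uniformly in $m>s$,
\[
r(m):=s_0+p\sum_i\E[f(m_i)]-f(m)=s_0(1-pm^{-\lambda})+qf(m)\Big(\frac{\mu_m}{\mu}-1+O(q)\Big),
\]
where $\mu_m:=-\E\sum_i(m_i/m)\ln(m_i/m)$. Here $0\le1-pm^{-\lambda}\le q+\lambda\ln m$, and $\mu_m\to\mu$ by (\ref{onestep}).

Given $\varepsilon>0$, we can therefore choose $m_0\ge s$ such that $|r(m)|\le\varepsilon qm$ for all $m>m_0$ and all small $q$. Subtracting the equations for $g_q$ and $f$ yields
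\[
|g_q(m)-f(m)|\le pA_qm+\varepsilon qm,\qquad m>m_0 .
\]
For each $m\le m_0$, both $g_q(m)$ and $f(m)$ tend to $m$ as $q\to0$, because the tree is finite. So $A_q\le\max\{\varepsilon,\,pA_q+q\varepsilon\}$ for small $q$. As $A_q\le1$ is finite, this forces $A_q\le\varepsilon$ and proves (\ref{mean}).

Now sample two balls uniformly and independently. Let $D$ and $D'$ be their depths, and let $B$ be the number of edges shared by their paths to the root. Applying (\ref{mean}) with the removal probabilities $q$ and $1-p^2$ gives
\[
\E[R_{m,q}/m]=\E[p^D]\to\theta\qquad\text{and}\qquad\E[p^{2D}]\to\theta^2 .
\]
By (\ref{squares}), $\P(B\ge k)\le\gamma^k$. Using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{second}
\E\big[(R_{m,q}/m)^2\big]=\E[p^{D+D'-B}]\le\E[p^{D+D'}]+\E[1-p^B]\le\E[p^{2D}]+q\,\E[B]\longrightarrow\theta^2 .
\end{equation}
Thus the variance of $R_{m,q}/m$ tends to zero.
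\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The first assertion is Proposition \ref{root}. For the second, let $R_v$ be the number of balls in $\T_v$ that are connected to $v$ after percolation. Each non-root cluster has a cut vertex at its top, so $(C_j)_{j\ge1}$ is the decreasing rearrangement of $(R_{w_j})_{j\ge1}$. We show that
\begin{equation}\label{main}
(\ln n)\sup_{j\ge1}\,|R_{w_j}/n-\theta Y_j|\pto0 .
\end{equation}

Fix $j$. The strict descendants of a vertex $v$ have smaller weights than $v$, so they come after $v$ in the list. The event $\{w_j=v\}$ is therefore determined by the split vectors outside $\T_v$ and the edges not contained in $\T_v$. By the branching property, given $n_{w_j}=m$, the variable $R_{w_j}$ has the law of $R_{m,q_n}$. Corollary \ref{poisson} and Lemma \ref{compare} give $n_{w_j}(\ln n)/n\dto\y_j\in(0,\infty)$. In particular, $n/\ln^2n\le n_{w_j}\le n$ with probability tending to one. Proposition \ref{root} applies to every sequence $m=m(n)$ in this range, hence uniformly over the range, so $R_{w_j}/n_{w_j}\pto\theta$. Together with Lemma \ref{compare}, this shows that $(\ln n)|R_{w_j}/n-\theta Y_j|\pto0$ for each fixed $j$.

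For all $j>\ell$, both $R_{w_j}/n$ and $\theta Y_j$ lie in $[0,Y_\ell+\Delta_n]$, since $R_{w_j}\le n_{w_j}$. The probability that the left-hand side of (\ref{main}) exceeds $\varepsilon$ thus has upper limit at most $\P(\y_\ell\ge\varepsilon)$. This tends to zero as $\ell\to\infty$, which proves (\ref{main}).

If two sequences differ termwise by at most $\delta$, then so do their decreasing rearrangements. Since $(Y_j)$ is already non-increasing, (\ref{main}) remains true with $C_j$ in place of $R_{w_j}$. Corollary \ref{poisson} now gives
\[
\frac{\ln n}{n}\,(C_1,\dots,C_i)\dto\theta\,(\y_1,\dots,\y_i).
\]
Finally, the image of $\nu$ under $x\mapsto\theta x$ is $c\mu^{-1}\theta x^{-2}{\rm d}x$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S3}

Let $N_v$ be the number of vertices of the split tree in $\T_v$, and let $\hat R_v$ be the number of these that are connected to $v$. A split tree with $m$ balls has at most $m$ vertices on each level, and its height has geometric tails by (\ref{squares}). So each $N^{(m)}$ has a finite second moment, and (\ref{holm}) yields a constant $K$ such that
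\[
\E[(N^{(m)})^2]\le Km^2\quad\text{for all }m,\qquad\text{and}\qquad e(m):=\E|N^{(m)}-\alpha m|=o(m).
\]

\begin{proposition}\label{rootv}
Assume Condition \ref{cond}. Consider a split tree with $m$ balls and removal probability $q$. If $m\to\infty$ and $q\ln m\to c$, then $\hat R_\circ/m\pto\alpha\theta$.
\end{proposition}

\begin{proof}
Let $F$ be the set of cut vertices with no cut strict ancestor, and write $m_v$ for the number of balls in $\T_v$. The root cluster is what remains after deleting the disjoint sub-trees $\T_v$, $v\in F$. Therefore
\[
\hat R_\circ-\alpha R_\circ=(N^{(m)}-\alpha m)-\sum_{v\in F}(N_v-\alpha m_v).
\]
The set $F$ is independent of the tree, $\P(v\in F)\le q$, and $\sum_{v\in F}m_v\le m$. Given $\varepsilon>0$, choose $K_\varepsilon$ such that $e(k)\le\varepsilon k+K_\varepsilon\ind{k\ge1}$ for all $k\geq 0$. Then
\[
\E|\hat R_\circ-\alpha R_\circ|\le e(m)+\E\sum_{v\in F}e(m_v)\le e(m)+\varepsilon m+K_\varepsilon\,q\,\E[N^{(m)}]=\varepsilon m+o(m).
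\]
The result now follows from Proposition \ref{root}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The first assertion is Proposition \ref{rootv}. For the second, it suffices to prove (\ref{main}) with $\hat R_{w_j}$ and $\alpha\theta$ in place of $R_{w_j}$ and $\theta$. Each fixed $j$ is handled as before, now with Proposition \ref{rootv}. Only the bound for $j>\ell$ needs a new argument, since $N_v$ may exceed $n_v$.

For $y>0$, group the vertices $v$ with $n_v\le y$ according to their ancestor $u$ closest to the root with $n_u\le y$ (possibly $u=v$). The sub-trees $\T_u$ are disjoint, so the branching property and (\ref{squares}) give
\[
\E\sum_vn_v^2\ind{n_v\le y}\le\frac{1}{1-\gamma}\,\E\sum_un_u^2\le\frac{ny}{1-\gamma}.
\]
Take $y=\delta n/\ln n$. By Markov's inequality, the probability that some cut vertex $v$ has $n_v\le y$ and $N_v>\varepsilon n/\ln n$ is at most
\[
q_n\,\frac{Kny}{1-\gamma}\Big(\frac{\ln n}{\varepsilon n}\Big)^2=\frac{K\delta\,q_n\ln n}{(1-\gamma)\varepsilon^2}.
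\]
For $j>\ell$ we have $n_{w_j}\le n(Y_\ell+\Delta_n)$ and $\hat R_{w_j}\le N_{w_j}$. Hence
\[
\limsup_{n\to\infty}\P\Big(\sup_{j>\ell}\hat R_{w_j}>\frac{\varepsilon n}{\ln n}\Big)\le\P(\y_\ell\ge\delta)+\frac{Kc\,\delta}{(1-\gamma)\varepsilon^2}.
\]
Letting $\ell\to\infty$ and then $\delta\to0$ completes the proof.
\end{proof}

\section{Proof of Proposition \ref{lln}}\label{S4}

We use the following case of the key renewal theorem \cite[Section XI.1]{Fel}. Let $(S_k)_{k\ge0}$ be a random walk started at $0$ with i.i.d.\ positive steps of finite mean $\mu$, and set
\[
u(t):=\sum_{k\ge0}\E\big[e^{-(t-S_k)}\ind{S_k\le t}\big].
\]
If the steps are non-lattice, then $u(t)\to1/\mu$ as $t\to\infty$. If they are lattice with maximal span $a$, then $u(t)\to a/(\mu(1-e^{-a}))$ as $t\to\infty$ along $a\mathbb Z$.

\begin{proof}[Proof of Proposition \ref{lln}]
Put $U(x):=\E[M(x)]$, and take the step law $\P(S_1\in\cdot)=b\,\E[V_1\ind{-\ln V_1\in\,\cdot\,}]$. It has mean $\mu$ and the same null sets as the law of $-\ln V_1$. A weight at depth $k$ is a product of $k$ independent copies of $V_1$, so
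\[
\sum_{|v|=k}\P(L_v\ge e^{-t})=\E\big[e^{S_k}\ind{S_k\le t}\big].
\]
Summing over $k$ gives $U(e^t)=e^tu(t)$, and hence $U(x)/x\to1/\mu$. Since $U$ is non-decreasing and vanishes on $(0,1)$, there is also a constant $K$ with $U(x)\le Kx$ for all $x>0$.

Let $\mathcal F_k$ be generated by the split vectors at depths less than $k$. The martingale
\[
\E[M(x)\mid\mathcal F_k]=\sum_{|v|<k}\ind{xL_v\ge1}+\sum_{|v|=k}U(xL_v)
\]
starts at $U(x)$ and converges almost surely to $M(x)$. Its increment from time $k$ to time $k+1$ is $\sum_{|v|=k}Z_v(x)$, where
\[
Z_v(x):=\ind{xL_v\ge1}+\sum_{i=1}^bU(xL_{vi})-U(xL_v).
\]
Given $\mathcal F_k$, the variables $Z_v(x)$ with $|v|=k$ are independent. They are also centered, because $U(y)=\ind{y\ge1}+\sum_i\E[U(yV_i)]$. By orthogonality and Fatou's lemma,
\[
\mathrm{Var}\big(M(x)/x\big)\le\sum_{v\in\T}\E\big[(Z_v(x)/x)^2\big].
\]
Now $\sum_iL_{vi}=L_v$. This gives both $|Z_v(x)/x|\le(K+1)L_v$ and, as $x\to\infty$,
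\[
Z_v(x)/x\longrightarrow\mu^{-1}\Big(\sum_iL_{vi}-L_v\Big)=0 .
\]
Since $\sum_v\E[L_v^2]<\infty$ by (\ref{squares}), the variance tends to zero by dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

In Section \ref{S2}, Condition \ref{cond} is used only to obtain (\ref{tail}). The proof of Corollary \ref{poisson} needs (\ref{tail}) only for a dense set of $x$. The proof of Theorem \ref{T1}, up to its last sentence, needs only that the $\y_j$ are positive, finite and tend to zero. It is therefore enough to check (\ref{tail}) with $\nu=c\mu^{-1}\Xi_\varrho$ for $x\notin e^{a(\varrho+\mathbb Z)}$.

All weights now lie in $e^{a\mathbb Z}$. The proof in Section \ref{S4}, with $x\to\infty$ along $e^{a\mathbb Z}$ and the lattice renewal theorem, gives
\[
e^{-ak}M(e^{ak})\pto\frac{a}{\mu(1-e^{-a})}\qquad\text{as the integer }k\to\infty .
\]
Moreover, $M(x^{-1}\ln n)=M(e^{ak})$ for $k=\lfloor a^{-1}\ln(x^{-1}\ln n)\rfloor$. For this $k$ and $x\notin e^{a(\varrho+\mathbb Z)}$, we have $e^{ak}/\ln n\to e^{a\lfloor\varrho-a^{-1}\ln x\rfloor-a\varrho}$. This proves (\ref{tail}). \qed

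\section{Proof of Theorem \ref{T4}}\label{S6}

Place one ball at each of the $n=(d^{h+1}-1)/(d-1)$ vertices, and set $L_v:=d^{-|v|}$ on the infinite $d$-ary tree. We follow Section \ref{S2}, with $h$ in place of $\ln n$ and $e^{-c}$ in place of $\theta$. Its three inputs can be checked directly.

First, $M(x)=(d^{\lfloor\log_dx\rfloor+1}-1)/(d-1)$ for $x\ge1$. So $q_hM(h/x)\to c\Lambda_\varrho([x,\infty))$ for $x\notin d^{\varrho+\mathbb Z}$, which is (\ref{tail}).

Second, $|n_v-nL_v|\le1$ for every $v$, which gives Lemma \ref{compare}.

Third, two uniform balls satisfy $\P(D\le h-k)\le d^{-k}$ and $\P(B\ge k)\le d^{-k}$. With $p=1-q_h$, it follows that $\E[p^D]\to e^{-c}$ and $\E[p^{2D}]\to e^{-2c}$. Then (\ref{second}) gives $G_0/n\pto e^{-c}$ whenever $hq_h\to c$. This also applies to the sub-tree rooted at $w_j$, which is a complete $d$-ary tree of height $h+\log_dY_j$, because $h^{-1}\log_dY_j\pto0$.

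The proof of Theorem \ref{T1} now yields $(h/n)(G_1,\dots,G_i)\dto e^{-c}(\y_1,\dots,\y_i)$. It remains to note that $d^{-h}n\to d/(d-1)$. \qed

\end{document}
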